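\documentclass[doublecol]{epl2}
\usepackage{amssymb,amsmath}
\newcommand{\Hes}{\mathcal{H}}
\newcommand{\Cone}{\mathcal{C}}

\begin{document}
\title{The Spectrum of Plastic Singularities in Magnetoelastic Amorphous Solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
At a plastic instability the lowest eigenvalue of the Hessian matrix vanishes like $t^\nu$, where $t$ is the distance to the instability in the plane of strain $\gamma$ and magnetic field $B$. We determine the range of $\nu$ for an arbitrary smooth energy, with no genericity assumption and with any number of modes softening together. On every smooth loading path either $\nu=1/2$ or $\nu\ge 2/3$. The third derivatives of the energy and the mismatch forces decide which alternative holds. There is no other gap: straight ramps of quartic energies produce a dense set of exponents in $[2/3,\infty)$. For a fixed number of soft modes, however, the exponents below 1 are rational and discrete. On the singular paths $B_P-B\propto(\gamma_P-\gamma)^\delta$, $\delta<1$, of Hentschel, Ilyin and Procaccia, the exponent with respect to strain is either their value $\delta/2$ or at least $\min(2\delta/3,1/2)$, and this bound is attained.}
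\maketitle

{\bf Introduction}: A magnetic glass can be brought to a plastic event by deforming it, by ramping a magnetic field, or by doing both at once. In the athermal quasistatic limit the solid follows a local minimum of its energy $U$, and the event occurs when the lowest eigenvalue $\lambda$ of the Hessian matrix $\Hes$ reaches zero. Ordinarily the minimum meets a saddle, and $\lambda\sim\sqrt{\gamma_P-\gamma}$ as the strain $\gamma$ approaches its critical value \cite{99ML,04ML,12DKP}.

Hentschel, Ilyin and Procaccia \cite{12HIP} asked what changes when the field $B$ is a second control parameter. They approached a line of saddle-nodes along the path
\begin{equation}
B_P-B=b\,(\gamma_P-\gamma)^\delta\ ,\qquad 0<\delta<1\ ,
\label{hip}
\end{equation}
with $b\ne0$, and found $\lambda\sim(\gamma_P-\gamma)^{\delta/2}$. They left open what happens where such a line ends and where two eigenvalues vanish together. Simulations later revealed exponents different from $1/2$ at special values of the field, where a coefficient in the equation of motion of $\lambda$ vanishes \cite{13DHPS,15HPS}. Recent simulations of packings sheared at a variable angle show instability lines that cross, merge and end \cite{26LN}. Catastrophe theory treats degenerate points one normal form at a time; the cusp, for example, gives the exponent $2/3$ \cite{78PS}. Its list of normal forms is finite only for generic energies with few controls, so it does not tell us which exponents are possible at all.

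In this Letter we answer that question without normal forms. The values $1/2$ and $2/3$ are classical. To our knowledge the following results are new: no exponent lies between them, however degenerate the instability; an explicit condition is both necessary and sufficient for the square-root law; and the exponents are dense above $2/3$. The result of Ref.~\cite{12HIP} turns out to be the isolated lowest point of the spectrum.

{\bf Energies and loading paths}: We have in mind the model of Ref.~\cite{12HIP}, in which particles at positions ${\bf r}_i$ carry spins with angles $\phi_i$:
\begin{align}
U={}&U_{\rm mech}-\sum_{\langle ij\rangle}J(r_{ij})\cos(\phi_i-\phi_j)\nonumber\\
&-K\sum_i\cos^2(\phi_i-\theta_i)-B\sum_i\mu_i\cos\phi_i\ .
\label{model}
\end{align}
The easy axes $\theta_i$ depend on the positions. Unless stated otherwise, we use only that $U$ has four continuous derivatives in the coordinates and the controls near the instability. Goldstone modes are removed from the start.

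Let $p=(\gamma-\gamma_P,B-B_P)$. Further components of strain or field may be added to $p$ without any change below. A loading path is a continuously differentiable curve $p(t)$ of bounded speed, traversed as $t\downarrow0$, with
\begin{equation}
p(t)=t\,e+O(t^{1+\alpha})\ ,\qquad e\ne0\ ,\quad 0<\alpha\le1\ .
\label{path}
\end{equation}
Thus $t$ measures the distance to the instability. Smooth paths have $\alpha=1$, and smaller $\alpha$ allows singular paths such as (\ref{hip}).

We follow an equilibrium that depends continuously on $t\ge0$. Its Hessian is positive definite for $t>0$ and has $k\ge1$ zero eigenvalues at $t=0$. Its exponent is
\begin{equation}
\nu=\lim_{t\downarrow0}\frac{\ln\lambda(t)}{\ln t}\ ,
\end{equation}
whenever the limit exists. The bounds that we derive do not assume that it does. All estimates refer to small $t$, and $C$ denotes constants independent of $t$.

{\bf Plastic instabilities with several soft modes}: Put the critical configuration at the origin. Let $x\in\mathbb R^k$ be the amplitudes of the $k$ orthonormal zero modes, which in general mix displacements and spin rotations. Minimizing over the remaining modes gives a reduced energy $V(x,p)$, with gradient $F=\partial V/\partial x$ and Hessian $F_x$. Appendix A shows that the eigenvalues of $F_x$ equal the $k$ lowest eigenvalues of $\Hes$ up to factors $1+o(1)$. From now on $\lambda$ is the lowest eigenvalue of $F_x$.

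Two quantities evaluated at the instability will matter:
\begin{equation}
T_{ij\ell}=\frac{\partial^3U}{\partial x_i\partial x_j\partial x_\ell}\ ,\qquad
f_i=-\frac{\partial^2U}{\partial x_i\partial p}\cdot e\ .
\end{equation}
The vector $f$ is, up to sign, the mismatch force of the drive projected on the soft modes. Write $T[x]$ for the symmetric matrix with entries $\sum_\ell T_{ij\ell}x_\ell$. Then (Appendix A)
\begin{equation}
F_x=T[x]+O(|x|^2+|p|)\ ,
\label{hess}
\end{equation}
and the equilibrium condition $F=0$ along the path reads
\begin{equation}
\tfrac12T[x]x-tf=O(|x|^3+t|x|+t^{1+\alpha})\ .
\label{force}
\end{equation}
Because the forces derive from an energy, $T$ is fully symmetric. Hence
\begin{equation}
T[x]w=T[w]x\ ,\qquad w\cdot T[x]x=x\cdot T[w]x\ .
\label{sym}
\end{equation}

Differentiating $F=0$ gives $F_x\dot x=-F_p\dot p$, so the non-affine velocity obeys
\begin{equation}
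|\dot x|\le C/\lambda\ .
\label{speed}
\end{equation}
The lowest eigenvalue is a Lipschitz function of the matrix, so $|\dot\lambda|\le C(|\dot x|+1)\le C/\lambda$ for almost every $t>0$. Integrating the derivative of $\lambda^2$ from $\lambda(0)=0$ yields
\begin{equation}
\lambda\le C\sqrt t\ .
\label{floor}
\end{equation}
This elementary bound uses only the bounded speed of the path. No exponent below $1/2$ can occur when $t$ is a distance.

{\bf The gap above the square root}: Define the cone
\begin{equation}
\Cone=\{w\in\mathbb R^k:\ T[w]\text{ is positive definite}\}\ ,
\end{equation}
and consider the algebraic problem
\begin{equation}
\tfrac12T[v]v=f\ ,\qquad v\in\Cone\ .
\label{crit}
\end{equation}
Its solutions are the nondegenerate minima of the cubic $\frac16v\cdot T[v]v-f\cdot v$. Ahmadi and Zhang \cite{22AZ} showed that a cubic has at most one strict local minimum, and that semidefinite programming finds it or shows that there is none. It is also classical that a nondegenerate root of such a quadratic equation generates a square-root branch, as in the theory of 2-regular maps \cite{85Ava}. Our main task is to control the branch when (\ref{crit}) has no solution.

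First suppose that $\Cone$ contains some $w$. Take the scalar product of (\ref{force}) with $w$ and use (\ref{sym}). Since $T[w]$ is positive definite, $|x|^2\le C(t+|x|^3)$. As $x\to0$, this gives
\begin{equation}
|x|\le C\sqrt t\qquad\text{if }\Cone\ne\emptyset\ .
\label{confine}
\end{equation}
There are now three cases.

{\it (a) Problem (\ref{crit}) has a solution $v$.} By (\ref{confine}), $x/\sqrt t$ is bounded. Let $v'$ be any of its limit points. Equation (\ref{force}) gives $\frac12T[v']v'=f$, and (\ref{hess}) shows that $T[v']$ is positive semidefinite. By (\ref{sym}),
\[
T[v+v'](v-v')=T[v]v-T[v']v'=0\ .
\]
The matrix $T[v+v']$ is positive definite, so $v'=v$. Therefore $x/\sqrt t\to v$ and $F_x/\sqrt t\to T[v]$. All $k$ soft eigenvalues obey
\begin{equation}
\lambda_j=A_j\sqrt t\,\big(1+o(1)\big)\ ,
\label{casea}
\end{equation}
where the $A_j>0$ are the eigenvalues of $T[v]$.

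In this case the solid must jump. Beyond the instability, at $p=-te$ with $t>0$,
\[
v\cdot F=\tfrac12x\cdot T[v]x+t\,f\cdot v+O(|x|^3+t|x|+t^2)\ .
\]
Since $f\cdot v=\frac12v\cdot T[v]v>0$, this is positive for all small $x$ and $t$. No equilibrium survives nearby.

{\it (b) The cone is not empty, but (\ref{crit}) has no solution.} Consider the cubic $W(x)=\frac16x\cdot T[x]x-tf\cdot x$ at the point $x(t)$. By (\ref{hess}), (\ref{force}) and (\ref{confine}), its gradient has norm
\[
r\le C(t^{3/2}+t^{1+\alpha})\ ,
\]
and its Hessian is at least $\ell=\lambda-Ct$. Let $L$ be a Lipschitz constant of $x\mapsto T[x]$. If $\ell>2\sqrt{Lr}$, the lemma of Appendix A provides a nondegenerate minimum $\tilde x$ of $W$. Then $\tilde x/\sqrt t$ solves (\ref{crit}), which is excluded. Hence $\lambda\le Ct+2\sqrt{Lr}$, that is,
\begin{equation}
\lambda\le C\,t^{\min\{3/4,\,(1+\alpha)/2\}}\ .
\label{caseb}
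\end{equation}

{\it (c) The cone is empty.} Now every $T[x]$ has a non-positive eigenvalue, and (\ref{hess}) implies
\begin{equation}
\lambda\le C(|x|^2+|p|)\ .
\label{quad}
\end{equation}
Suppose that $\lambda\ge Mt^{2/3}$ on some interval $0<t<t_1$. Integrating (\ref{speed}) gives $|x|\le Ct^{1/3}/M$. Insert this in (\ref{quad}), divide by $t^{2/3}$ and let $t\to0$. The result is $M^3\le C$, with $C$ independent of $M$ and $t_1$. Taking $M$ larger than this bound, we conclude that
\begin{equation}
\lambda\le C\,t^{2/3}
\label{casec}
\end{equation}
at arbitrarily small values of $t$. This suffices for $\nu\ge2/3$. If $U$ is analytic, (\ref{casec}) holds at all small $t$ (Appendix B).

The three cases are exhaustive, and together they give our main result:
\begin{equation}
\boxed{\ \nu=\frac12\quad\text{or}\quad\nu\ge\kappa\equiv\min\Big\{\frac23,\frac{1+\alpha}2\Big\}\ }
\label{gap}
\end{equation}
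{\it The first alternative holds if and only if (\ref{crit}) is solvable}, and then it takes the precise form (\ref{casea}). On smooth paths $\kappa=2/3$, whatever the number of soft modes or control parameters.

{\bf Exponents above the gap}: We now show that (\ref{gap}) cannot be improved. Take an ordinary saddle-node, $V=x^3/3-p_1x$, and approach it tangentially along $p=(t^{2\nu},t)$. This path satisfies (\ref{path}) when $2\nu\ge1+\alpha$, and it gives $\lambda=2t^\nu$. So every real $\nu\ge(1+\alpha)/2$ occurs.

The value $2/3$ occurs on a straight ramp of a single spin of the model (\ref{model}), at the hard-axis cusp of Stoner and Wohlfarth \cite{48SW}. Set $\mu B=2K$ and let the strain rotate the easy axis, $\theta=\pi/2+t$. The equilibrium condition is $\phi^3+2t=O(t\phi^2+\phi^5)$, and $\lambda\simeq3K(2t)^{2/3}$.

The value $3/4$ in case (b) is also attained. For $V=(x_1^3+x_2^3)/3-tx_1(1+x_2)$ the stable branch is $x_1\simeq t^{1/2}$, $x_2\simeq t^{3/4}$, and $\lambda\simeq2t^{3/4}$.

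It remains to fill the interval $(2/3,1)$ using smooth paths. For integers $n\ge1$ and $m\ge2$ consider the quartic energy
\begin{align}
V={}&\frac{x_0^4}4-tx_0+\sum_{j=1}^n\frac{x_j^3}3+\frac{x_n}2\sum_{j=n+1}^{n+m}x_j^2\nonumber\\
&-x_0^2\sum_{j=1}^{n+m}x_{j-1}x_j+\frac12x_{n+m}u^2\ ,
\label{chain}
\end{align}
which has $k=n+m+2$ soft coordinates $x_0,\dots,x_{n+m},u$. The drive is linear and acts on $x_0$ alone. The next $n$ modes take successive square roots, a device familiar from error bounds for matrix inequalities \cite{00Stu}. The following $m$ modes perform successive divisions, and the last of them sets the stiffness of $u$. Appendix C proves that (\ref{chain}) has a stable branch with
\begin{equation}
\nu=\frac23+\frac{m-1}{3\cdot2^n}\ .
\label{dense}
\end{equation}
These numbers are dense in $[2/3,\infty)$.

Let $\Sigma_\alpha$ be the set of finite exponents produced by all smooth energies on all paths obeying (\ref{path}). Combining the examples with (\ref{gap}), its closure is
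\begin{equation}
\overline{\Sigma}_\alpha=\{1/2\}\cup[\kappa,\infty)\ .
\label{spectrum}
\end{equation}
For $\alpha\le1/3$ the equality holds without taking the closure.

The density in (\ref{dense}) requires an unbounded number of modes. Let $U$ be infinitely differentiable, and suppose that $\lambda\ge ct^{\nu_0}$ for some $c>0$ and $\nu_0<(1+\alpha)/2$. Appendix D proves that $f\ne0$ and that $\lambda$ follows a pure power law with a rational exponent:
\begin{align}
&\lambda=At^{j/Q}\big(1+o(1)\big)\ ,\qquad A>0\ ,\nonumber\\
&Q\le D^k\ ,\qquad D=\Big\lfloor\frac{2\nu_0}{1-\nu_0}\Big\rfloor\ ,
\label{quant}
\end{align}
where $j$ and $Q$ are positive integers. Logarithmic corrections are therefore excluded in this range, and for given $k$ only finitely many exponents lie below $\nu_0$. For $k=1$ the exponent must be $1-1/q$ with an integer $q\ge2$. Each such value is realized by $V=x^{q+1}/(q+1)-tx$.

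On smooth paths an exponent in $(2/3,5/7)$ allows the choice $D=4$, so it exceeds $2/3$ by at least $4^{-k}/3$. The chain with $m=2$ exceeds $2/3$ by $2^{4-k}/3$. Thus, on smooth paths, the first exponent above $2/3$ approaches $2/3$ exponentially fast in the number of soft modes, and no faster.

{\bf Codimension-2 paths and coincident instabilities}: We return to the path (\ref{hip}). It is tangent to the $B$ axis, and it takes the form (\ref{path}) with
\[
t=(\gamma_P-\gamma)^\delta\ ,\qquad\alpha=\min\{1,\,1/\delta-1\}\ .
\]
The exponent with respect to $\gamma_P-\gamma$ is $\nu_\gamma=\delta\nu$. Equation (\ref{gap}) becomes
\begin{equation}
\nu_\gamma=\frac\delta2\qquad\text{or}\qquad\nu_\gamma\ge\min\Big\{\frac{2\delta}3,\frac12\Big\}\ .
\label{hipgap}
\end{equation}
The bound is attained for every $\delta$. Indeed, for $b>0$ the energy $x^4/4-(B_P-B)x$ gives $2\delta/3$, and $x^3/3-(\gamma_P-\gamma)x$ gives $1/2$. The law $\nu_\gamma=\delta/2$ of Ref.~\cite{12HIP} holds exactly when (\ref{crit}) is solvable for a pure field ramp. It is then the square-root law (\ref{casea}), expressed in terms of $\gamma$.

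The criterion is explicit in the two situations left open in Ref.~\cite{12HIP}. For one soft mode it reads $Tf>0$, and $A_1=\sqrt{2Tf}$. If a line of saddle-nodes ends at a point where $T=0$, we are in case (c), and $\nu\ge2/3$ on every path into that point.

For two soft modes, a linear change of coordinates brings the cubic form $\frac16x\cdot T[x]x$ to one of
\[
\tfrac13(x_1^3+x_2^3)\ ,\quad x_1^3-3x_1x_2^2\ ,\quad x_1^2x_2\ ,\quad x_1^3\ ,\quad0\ .
\]
For the last four the Hessian is traceless or has a zero diagonal entry. The cone is then empty and $\nu\ge2/3$ on every path. For the first form the cone is the positive quadrant, and (\ref{crit}) is solvable precisely when $f_1>0$ and $f_2>0$ in these coordinates. In that sector both eigenvalues vanish as $\sqrt t$. Outside it, any stable branch arriving along a smooth path has $\nu\ge3/4$.

Three assumptions deserve comment. First, the results are asymptotic for a given sample. The constants are not uniform, and a saddle-node close to a cusp can show an intermediate slope over a finite range. Second, the energy must be smooth at the instability, which excludes a contact opening or closing at that very point. Third, the forces must derive from an energy. For relaxation under the non-potential force $-(x_1x_2-t,\ x_2^2-x_1^3)$, the equilibrium $x_1=t^{2/5}$, $x_2=t^{3/5}$ is stable, with complex relaxation rates $\frac12(3\pm i\sqrt{11})\,t^{3/5}$. The exponent $3/5$ lies inside the gap. A slope between $1/2$ and $2/3$ measured on a smooth path therefore signals a crossover, a non-smooth interaction or a non-conservative force.

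We have not determined exactly which rationals in $(2/3,1)$ occur on smooth paths, nor whether the finely tuned energies (\ref{chain}) can be realized with a prescribed pair potential. The statistics of the avalanches that follow an instability is also a separate problem.

\section{Appendix A: Elimination of the stiff modes}

Let $y$ be orthonormal coordinates in the complement of the zero modes. At the origin $U_{xx}=0$, $U_{xy}=0$, and $U_{yy}$ is positive definite. By the implicit function theorem, $U_y=0$ has a unique local solution $y=Y(x,p)$, of class $C^3$, with $Y_x(0,0)=0$. Set $V(x,p)=U(x,Y(x,p),p)$.

Then $F=U_x(x,Y,p)$ is of class $C^3$, and its zeros correspond to the nearby equilibria. Because $U_{xy}$ and $Y_x$ vanish at the origin, the chain rule gives there $F_x=0$, $F_{xx}=T$ and $F_p=U_{xp}$. Taylor's formula yields (\ref{hess}) and
\[
F=\tfrac12T[x]x+U_{xp}\,p+O(|x|^3+|x||p|+|p|^2)\ ,
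\]
from which (\ref{force}) follows. If $U$ is infinitely differentiable or analytic, so is $V$.

Moreover $F_x=U_{xx}-U_{xy}U_{yy}^{-1}U_{yx}$, so that
\[
\Hes=R^{\rm T}\begin{pmatrix}F_x&0\\0&U_{yy}\end{pmatrix}R\ ,\quad
R=\begin{pmatrix}I&0\\U_{yy}^{-1}U_{yx}&I\end{pmatrix}.
\]
Since $R\to I$, the min-max principle shows that corresponding eigenvalues of $\Hes$ and of the block-diagonal matrix have ratio tending to 1. The $k$ lowest belong to $F_x$.

We also use the following version of Kantorovich's lemma. {\it Suppose that $W''(x)\ge\ell I$ with $\ell>0$, that $W''$ is $L$-Lipschitz on the ball of radius $\ell/(2L)$ about $x$, and that $r=|W'(x)|<\ell^2/(4L)$. Then $W$ has exactly one critical point $\tilde x$ in this ball, with $|\tilde x-x|\le2r/\ell$ and $W''(\tilde x)\ge\frac12\ell I$.}

Indeed, $W''\ge\frac12\ell I$ throughout the ball. The outward radial derivative at distance $\rho$ from $x$ is therefore at least $\ell\rho/2-r$, which is positive for $\rho>2r/\ell$. So the minimum over the ball lies within distance $2r/\ell$ of $x$, in the interior. Strict convexity gives uniqueness.

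\section{Appendix B: Analytic energies with an empty cone}

Suppose that $\lambda/t^{2/3}$ is unbounded as $t\to0$. Consider the set of points $(x,p,\ell,\eta)$ satisfying
\[
F=0\ ,\quad F_x\ge\ell I\ ,\quad\ell>0\ ,\quad\eta>0\ ,\quad|p|^2\le\eta\ell^3\ .
\]
This set is semianalytic, because the matrix inequality is a condition on principal minors. Taking $\ell=\lambda$ and $\eta=|p|^2/\lambda^3$ along the branch shows that the origin lies in its closure. By the curve selection lemma \cite{65Loj}, there is an arc, analytic in a parameter $\sigma$, that starts at the origin at $\sigma=0$ and lies in the set for small $\sigma>0$.

On this arc $|p|=o(\ell^{3/2})$. Inequality (\ref{quad}) holds at every point near the origin, so $\ell\le C|x|^2$. In particular $x$ does not vanish identically. Differentiating $F=0$ gives $\ell|x'|\le C|p'|$. For analytic functions vanishing at $\sigma=0$ we have $|x|\le C\sigma|x'|$ and $\sigma|p'|\le C|p|$. Consequently
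\[
\ell^{3/2}\le C\ell|x|\le C|p|\ ,
\]
which contradicts $|p|=o(\ell^{3/2})$.

\section{Appendix C: The exponent of the chain}

Put $u=0$, which solves the equilibrium equation for $u$. Write $s=t^{1/3}$ and $x_j=s^{a_j}\xi_j$, with
\[
a_j=\begin{cases}2-2^{-j}\ ,&0\le j\le n\ ,\\2+(j-n-1)2^{-n}\ ,&n<j\le n+m\ .\end{cases}
\]
Let $E_0=4$ and $E_j=2+a_{j-1}+a_j$ for $j\ge1$. The $E_j$ increase strictly. They satisfy $E_j=3a_j$ for $1\le j\le n$, and $E_j=a_n+2a_j$ for $j>n$. Hence (\ref{chain}) becomes exactly $V=\sum_js^{E_j}W_j$, where
\begin{align*}
W_0&=\xi_0^4/4-\xi_0\ ,\\
W_j&=\xi_j^3/3-\xi_0^2\xi_{j-1}\xi_j\quad&&(1\le j\le n)\ ,\\
W_j&=\xi_n\xi_j^2/2-\xi_0^2\xi_{j-1}\xi_j\quad&&(j>n)\ .
\end{align*}
Each $W_j$ depends only on $\xi_0,\dots,\xi_j$. The equilibrium equations are therefore
\[
\partial_jW_j+\sum_{i>j}s^{E_i-E_j}\,\partial_jW_i=0\ .
\]
They are polynomial in $\xi$ and $s^{1/2^n}$. At $s=0$ they have the solution $\xi_j=1$ for all $j$. The Jacobian there is triangular, with diagonal entries $d_j=\partial_j^2W_j$ equal to 3, 2 and 1 for the three types of $W_j$. The implicit function theorem gives a branch with $\xi_j=1+o(1)$.

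On this branch $\partial^2V/\partial\xi_j^2=s^{E_j}(d_j+o(1))$. For $i<j$,
\[
\frac{\partial^2V}{\partial\xi_i\partial\xi_j}=O(s^{E_j})=o\big(s^{(E_i+E_j)/2}\big)\ .
\]
The Hessian in the variables $x_j$ is thus
\[
S\big({\rm diag}(d_j)+o(1)\big)S\ ,\qquad S={\rm diag}\big(s^{E_j/2-a_j}\big)\ .
\]
The exponents $E_j-2a_j$ equal $2$, $a_j$ and $a_n$ for the three types, and none exceeds 2. So this block is positive definite, with lowest eigenvalue at least $s^2/2$ for small $s$.

At $u=0$ the coordinate $u$ decouples in the Hessian. Its eigenvalue is $x_{n+m}\simeq s^{2+(m-1)2^{-n}}$, which is positive and, for $m\ge2$, the lowest. This proves (\ref{dense}).

\section{Appendix D: A fixed number of soft modes}

Assume $\lambda\ge ct^{\nu_0}$ with $\nu_0<(1+\alpha)/2\le1$. By (\ref{floor}), $\nu_0\ge1/2$. Integrating (\ref{speed}) gives $|x|+t\le Ct^{1-\nu_0}$. The integer $D\ge2$ of (\ref{quant}) satisfies
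\[
(D+1)(1-\nu_0)>2\nu_0\ ,\qquad D(1-\nu_0)>3\nu_0-1\ge\nu_0\ .
\]
Let $W(x,t)$ be the Taylor polynomial of $V(x,te)$ of total degree $D+1$, and let $G=W_x$. On the branch,
\begin{align*}
|G|&\le C\big(t^{(D+1)(1-\nu_0)}+t^{1+\alpha}\big)=o(\lambda^2)\ ,\\
\|G_x-F_x\|&\le C\big(t^{D(1-\nu_0)}+t^{1+\alpha}\big)=o(\lambda)\ .
\end{align*}
The lemma of Appendix A gives a zero $\tilde x(t)$ of $G$ with $|\tilde x-x|=o(\lambda)$. The lowest eigenvalue of $G_x$ there is $\tilde\lambda=\lambda(1+o(1))$. By uniqueness in the ball and the implicit function theorem, $\tilde x(t)$ is continuous.

The nondegenerate real zeros of $G$ form a semialgebraic set with finitely many points for each $t$. Near $t=0^+$ this set consists of finitely many disjoint continuous semialgebraic branches, and $\tilde x(t)$ is one of them. Being bounded, it is a convergent power series in $t^{1/Q}$ with real coefficients \cite{98BCR}. Choose $Q$ minimal.

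Multiplying $t^{1/Q}$ by the $Q$th roots of unity produces, for small $t$, $Q$ distinct complex zeros of $G$. They are nondegenerate, because $\det G_x$ along the branch is a nonzero series in $t^{1/Q}$. By B\'ezout's theorem, $k$ equations of degree at most $D$ in $k$ unknowns have at most $D^k$ isolated solutions. Hence $Q\le D^k$.

Along the branch $G_x$ is real symmetric and analytic in $t^{1/Q}$. By Rellich's theorem \cite{76Kat}, its eigenvalues can be labelled so as to be analytic in the same variable. For small $t>0$ one of them is $\tilde\lambda$, which proves (\ref{quant}).

Next note that $G_t(0,0)=-f$. If $f=0$, differentiating $G=0$ gives $\tilde\lambda\,|d\tilde x/dt|\le C(|\tilde x|+t)$. A convergent series in $t^{1/Q}$ that vanishes at zero obeys $|\tilde x|\le Ct|d\tilde x/dt|$. Thus $\tilde\lambda|\tilde x|\le Ct(|\tilde x|+t)$. Since $t=o(\tilde\lambda)$, this forces $\tilde x=o(t)$. But then $\tilde\lambda\le C(|\tilde x|+t)\le Ct$, a contradiction. So $f\ne0$.

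Finally let $k=1$. Since $G_t(0,0)\ne0$, the equation $G=0$ can be solved as $t=g(\tilde x)$, with $g$ analytic and not identically zero. It vanishes to some order $q\ge2$, because $G_x(0,0)=0$. Then $\tilde\lambda=-G_t\,g'(\tilde x)$ is asymptotically proportional to $|\tilde x|^{q-1}$, and hence to $t^{1-1/q}$.

\end{document}
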